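# Quantum periods from the centre of mass of a holomorphic disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tonkonog proved that the constant terms of the powers of the disc potential of a monotone Lagrangian torus are descendant Gromov–Witten invariants of the ambient manifold. We give a short proof that uses only classical moduli spaces of discs and spheres. A loop in a torus has a centre of mass. Applied to discs with one or two interior constraints, it yields the quantum differential equation after one integration by parts.

## 1. Introduction

Let $X$ be a closed connected monotone symplectic $2n$-manifold. Let $L\cong\mathbb R^n/\mathbb Z^n$ be a monotone Lagrangian torus in $X$, with a spin structure. A class $\beta\in H_2(X,L;\mathbb Z)$ has a boundary $\partial\beta\in\mathbb Z^n$ and a *degree* $|\beta|=\mu(\beta)/2\in\mathbb Z$. Throughout, $\gamma$ denotes a class of degree one, and $\alpha$ denotes a class in $H_2(X;\mathbb Z)$ or its image in $H_2(X,L;\mathbb Z)$.

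Let $n_\gamma$ be the signed number of holomorphic discs of class $\gamma$ through a generic point of $L$. The potential of $L$ is $W_L=\sum n_\gamma x^{\partial\gamma}$.

**Theorem 1** (Tonkonog [T, Theorem 1.1]). *For every $d\ge2$, the constant term of $W_L^d$ equals*
$$d!\sum_{c_1(\alpha)=d}\langle\psi^{d-2}\mathrm{pt}\rangle_\alpha .$$

We prove a little more. Let $\Gamma\subset H_2(X,L;\mathbb Z)$ be the monoid generated by the classes of the holomorphic discs and spheres used in §4. By monotonicity and Gromov compactness, its nonzero elements have positive degree, and there are finitely many of each degree.

We work in the ring $R$ of formal series $\sum_{\beta\in\Gamma}r_\beta q^\beta$ with rational coefficients. Put $W=\sum n_\gamma q^\gamma$, and let $\mathrm{CT}:R\to R$ keep only the terms with $\partial\beta=0$. For $a\in H^{\rm ev}(X;\mathbb Q)$ put
$$G(a)=\int_X a\cup\mathrm{pt}+\sum_{\alpha\ne0}\sum_{k\ge0}\langle a,\psi^k\mathrm{pt}\rangle_\alpha\,q^\alpha .$$

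**Theorem 2.** *There is a linear map $I:H^{\rm ev}(X;\mathbb Q)\to R$, with $I(1)=1$ and with $I(a)$ homogeneous of degree $j$ for $a\in H^{2j}$, such that*
$$G(a)=\mathrm{CT}\big(e^W I(a)\big).$$

The string equation gives $G(1)=1+\sum_{c_1(\alpha)\ge2}\langle\psi^{c_1(\alpha)-2}\mathrm{pt}\rangle_\alpha q^\alpha$. So Theorem 1 follows from the case $a=1$ by summing the coefficients of degree $d$.

### Previous results

For toric fibres, Theorem 1 follows from Givental's mirror theorem [Gi] and the disc count of Cho and Oh [CO]. Mandel [Ma] and Johnston [J] proved algebro-geometric analogues, with theta functions in place of disc counts.

To my knowledge the only proof of Theorem 1 in full is Tonkonog's, and it is the one invoked in recent work such as [DTVW]. It also gives a refinement by curve classes. It uses:

- a Donaldson divisor and perturbed tangency conditions to represent $\psi$-classes;
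- SFT neck-stretching after Cieliebak and Mohnke, and SFT gluing;
- $L_\infty$ augmentations of equivariant symplectic cohomology;
- Viterbo's isomorphism of BV algebras;
- an induction on tuples of lattice vectors, whose base case is Givental's theorem for products of projective spaces.

### What is new

The proof below uses none of these. It also treats every insertion $a$, not only $a=1$. I do not discuss Tonkonog's separate extension to Liouville subdomains.

Consider discs $u$ with $u(0)$ on a cycle dual to $a$. Send each disc to the centre of mass of its boundary loop. This gives a chain $P$ in $L$. Requiring also that $u(r)$ lie on an anticanonical cycle, for a variable $r\in(0,1)$, gives a chain $K$. Then:

- the ends $r=0$ and $r=1$ of $K$ compare quantum multiplication by $c_1$ with multiplication by $W$;
- rotating the domain makes $K$ sweep out a multiple of $P$.

Averaged over $L$, these two facts say that $\mathrm{CT}(e^WI(a))$ solves the quantum differential equation.

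The first fact is the argument of Auroux, Kontsevich and Seidel [Au, §6]; see also [BC, Sm]. The principle that circle symmetry turns such arguments into statements about connections comes from work on the cyclic open–closed map [GPS, H, GS]. Treating moduli of discs as chains of loops is due to Fukaya [Fu]. The transversality argument in Lemma 8 is modelled on [FHS].

Only foundational results are quoted, and each is stated where it is used. They are the genus-zero Gromov–Witten axioms, the classical theory of monotone discs and spheres (compactness, transversality, orientations, gluing at one node), and basic facts about cycles.

## 2. The quantum differential equation

Write the small quantum product as $c_1*a=\sum_\alpha(c_1*_\alpha a)q^\alpha$. Let $E$ be the derivation $Eq^\beta=|\beta|q^\beta$. Linear maps on cohomology are extended $R$-linearly.

About descendants we use only the string equation, the divisor equation and the topological recursion relation [CK, §§10.1–10.2]. These determine $G$ from the quantum product, so no particular construction of the virtual class matters.

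**Lemma 3.** *$G$ is the unique linear map $F:H^{\rm ev}(X;\mathbb Q)\to R$ such that $EF(a)=F(c_1*a)$ and the degree-zero part of $F(a)$ is $\int_X a\cup\mathrm{pt}$.*

*Proof.* Since $c_1\cup\mathrm{pt}=0$, the divisor equation reads
$$c_1(\alpha)\langle a,\psi^k\mathrm{pt}\rangle_\alpha=\langle c_1,a,\psi^k\mathrm{pt}\rangle_\alpha .$$
For $k=0$ the right side is $\int_X(c_1*_\alpha a)\cup\mathrm{pt}$. For $k\ge1$, topological recursion equates it with
$$\sum_{\alpha'\neq0}\langle c_1*_{\alpha-\alpha'}a,\ \psi^{k-1}\mathrm{pt}\rangle_{\alpha'} .$$
Summing over $k$ and $\alpha$ gives $EG(a)=G(c_1*a)$.

Suppose two solutions differ, and let $\Delta$ be the lowest-degree part of their difference, of degree $d\geq1$. Then $d\,\Delta(a)=\Delta(c_1\cup a)$. Cup product with $c_1$ is nilpotent, so $\Delta=0$, a contradiction. ∎

## 3. Three identities imply the theorem

### 3.1 Chains on the torus

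Let $C_k$ be the $\mathbb Q$-vector space of currents on $L$ spanned by the images of oriented $k$-dimensional rational convex polytopes in $\mathbb R^n$. Pushing forward under addition $L\times L\to L$ makes $C=\bigoplus C_k$ a graded-commutative differential graded algebra.

The complex $C$ is the directed union of the cellular chain complexes of the decompositions of $L$ cut out by periodic arrangements of rational hyperplanes. Hence its homology is $H_*(L;\mathbb Q)$.

For $v\in\mathbb Z^n$, let $\ell_v\in C_1$ be the loop $t\mapsto tv$, $t\in\mathbb R/\mathbb Z$. Then
$$\ell_0=0,\qquad \ell_{-v}=-\ell_v,\qquad \ell_{v+w}\ell_v=\ell_w\ell_v .$$
The last identity comes from a shear of the parametrising 2-torus. We abbreviate $\ell_\beta=\ell_{\partial\beta}$.

### 3.2 The identities

For $\beta\in\Gamma$, introduce symbols $P_\beta(a)$ and $K_\beta(a)$, linear in $a\in H^{\rm ev}(X;\mathbb Q)$. Their dimensions are
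$$\dim P_\beta(a)=n+2|\beta|-\deg a,\qquad \dim K_\beta(a)=\dim P_\beta(a)-1 .$$
Symbols indexed outside $\Gamma$ are zero. Let $\mathcal F$ be the graded $C$-module generated by these symbols, subject to
$$\ell_\beta K_\beta(a)=|\beta|\,P_\beta(a).\tag{1}$$
Define $\partial$ on $\mathcal F$ by the Leibniz rule and
$$\partial P_\beta(a)=-\sum_\gamma n_\gamma\ell_\gamma P_{\beta-\gamma}(a),\tag{2}$$
$$\partial K_\beta(a)=\sum_\gamma n_\gamma P_{\beta-\gamma}(a)-\sum_\alpha P_{\beta-\alpha}(c_1*_\alpha a)-\sum_\gamma n_\gamma\ell_\gamma K_{\beta-\gamma}(a).\tag{3}$$

**Lemma 4.** *$\mathcal F$ is a chain complex, and it is free as a graded $C$-module.*

*Proof.* Relation (1) is trivial for $\beta=0$, and for $\beta\neq0$ it eliminates $P_\beta(a)$. So $\mathcal F$ is free on the $K_\beta(a)$ and the $P_0(a)$, with $a$ running through a basis.

Next we check that $\partial$ respects (1). Put $\beta'=\beta-\gamma$. Relation (1) and the identities of §3.1 give
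$$\ell_\beta P_{\beta'}=\ell_\gamma P_{\beta'},\qquad \ell_\beta P_{\beta-\alpha}=0,\qquad \ell_\beta\ell_\gamma K_{\beta'}=-|\beta'|\,\ell_\gamma P_{\beta'} .$$
(When $\beta'=0$ or $\beta-\alpha=0$, the relevant equations are immediate.) Hence $-\ell_\beta$ times the right side of (3) equals $-\sum_\gamma n_\gamma(1+|\beta'|)\ell_\gamma P_{\beta'}$. This is $|\beta|$ times the right side of (2), as required.

Finally, put $P=\sum P_\beta q^\beta$, $K=\sum K_\beta q^\beta$ and $\lambda=\sum n_\gamma\ell_\gamma q^\gamma$. Then
$$(\partial+\lambda)P(a)=0,\qquad(\partial+\lambda)K(a)=WP(a)-P(c_1*a).$$
Since $\lambda$ is a cycle of odd dimension, $\partial^2=(\partial+\lambda)^2=0$. ∎

All the geometry is contained in the next statement, which is proved in §4.

**Proposition 5.** *There is a linear map $\#:\mathcal F_n\to\mathbb Q$ that vanishes on boundaries and satisfies $\#P_0(1)=1$.*

The map $\#$ counts discs with a prescribed centre of mass. We would like to average this count over $L$, because the average depends linearly on the class $v$ of a factor $\ell_v$. The moduli spaces might have infinite volume, so we average algebraically.

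**Lemma 6.** *There is a linear map $\mathrm{vol}:\mathcal F\to\mathbb Q$, zero outside $\mathcal F_n$ and on boundaries, such that $\mathrm{vol}\,P_0(1)=1$ and $\mathrm{vol}(\ell_vf)$ is additive in $v$ for every $f\in\mathcal F$.*

*Proof.* Integration of constant forms is a surjective homomorphism of differential graded algebras $C\to\Lambda^*\mathbb Q^n$, where the target has zero differential. It sends $\ell_v$ to $v$ and is an isomorphism on homology. Its kernel $\mathfrak k$ is therefore an acyclic ideal containing every $\ell_{v+w}-\ell_v-\ell_w$.

Filter $\mathfrak k\mathcal F$ by the dimension of the free generators of $\mathcal F$. The boundary of a generator involves only generators of smaller dimension, so the graded pieces are direct sums of shifted copies of $\mathfrak k$. The filtration is bounded below and exhaustive. Thus $\mathfrak k\mathcal F$ is acyclic.

Suppose that $P_0(1)=\partial f+g$ with $g\in\mathfrak k\mathcal F$. Then $g$ is a cycle, hence a boundary, and this contradicts Proposition 5. So $P_0(1)$ is nonzero in $\mathcal F_n/(\partial\mathcal F+\mathfrak k\mathcal F)_n$. Let $\mathrm{vol}$ be any functional on this quotient with value $1$ on $P_0(1)$. ∎

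### 3.3 Proof of Theorem 2

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$, and let $D_i$ be the derivation $D_iq^\beta=(\partial\beta)_iq^\beta$. Put
$$I(a)=\sum_\beta\mathrm{vol}\big(P_\beta(a)\big)q^\beta,\qquad H_i=\sum_\beta\mathrm{vol}\big(\ell_{e_i}K_\beta(a)\big)q^\beta .$$
For dimension reasons $I(a)$ is homogeneous of degree $\frac12\deg a$, and $I(1)=1$. Applying $\mathrm{vol}$ to (1) and (3) gives
$$EI(a)=\sum_iD_iH_i,\qquad WI(a)-I(c_1*a)=\sum_i(D_iW)H_i .$$
Since $EW=W$, it follows that
$$E\big(e^WI(a)\big)-e^WI(c_1*a)=\sum_iD_i\big(e^WH_i\big).$$
The operator $\mathrm{CT}$ commutes with $E$ and kills the right side. So $a\mapsto\mathrm{CT}(e^WI(a))$ satisfies the conditions of Lemma 3, and it equals $G$. ∎

## 4. Proof of Proposition 5

A set has *dimension at most $k$* if it is covered by countably many smooth maps from manifolds of dimension at most $k$. The *limit set* of a map $f$ consists of the limits of $f(y_\nu)$, for sequences $y_\nu$ that leave every compact set.

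A *$k$-pseudochain* is a continuous map from an oriented $k$-manifold with boundary, smooth on the interior and on the boundary, whose limit set has dimension at most $k-2$. It is a *pseudocycle* if the boundary is empty. Our pseudochains in $X$ will be smooth up to the boundary. Boundaries are oriented with the outward normal first.

### 4.1 Cycles in $X$

Fix a generic compatible almost complex structure $J_0$. The orientation of $L$ gives a nowhere-zero section of $\Lambda^n_{\mathbb C}TX$ along $L$. The zero set of a generic extension is a closed oriented submanifold $\Sigma\subset X\setminus L$ of codimension two. It is dual to $c_1$, and $\beta\cdot\Sigma=|\beta|$ for all $\beta$.

By Thom's theorem, $H^{\rm ev}(X;\mathbb Q)$ has a homogeneous basis, containing $1$, whose elements $a$ are dual to closed oriented submanifolds $A$. Put these submanifolds and $\Sigma$ in general position. We use the following standard consequences of monotonicity ([MS, Chapters 6–7] for spheres, [La, BC] for discs).

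**(F1)** For $\alpha\neq0$, let $A_\alpha$ be the space of simple spheres $s:\mathbb{CP}^1\to X$ of class $\alpha$ with $s(0)\in A$ and $s(1)\in\Sigma$. Map it to $X$ by $s(\infty)$. Put $A_0=A\cap\Sigma$. Then $A_\alpha$ is a pseudocycle of dimension $\dim A+2c_1(\alpha)-2$, dual to $c_1*_\alpha a$. For all other three-pointed stable maps with the same class and constraints, the third marked point sweeps out a set of dimension at most $\dim A_\alpha-2$.

**(F2)** Chains of $k$ distinct simple spheres of total Chern number $e$, with a marked point at each end, form a manifold of dimension $2n+2e-2k$. Evaluation at either end is transverse to each $A$ and $A_0$.

**(F3)** Spheres of Chern number one with one marked point form a closed $(2n-2)$-manifold $\mathcal S$. Its evaluation map is transverse to each $A\cap L$, and in particular to $L$. These properties persist under small perturbations.

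**(F4)** Discs of degree one are simple and regular. Let $\mathcal N_\gamma$ be the space of discs of class $\gamma$ with one boundary marked point. Let $\mathcal N^\Sigma_\gamma$ be the space of such discs with, in addition, an interior marked point on $\Sigma$. Under boundary evaluation, both are $n$-dimensional pseudocycles in $L$, with limit sets covered by $\mathcal S\times_XL$. The first has mapping degree $n_\gamma$.

For a pseudochain $Y$ in $X$, let $Z_e(Y)$ be the union of the nonconstant connected genus-zero $J_0$-curves of Chern number at most $e$ that meet the closure of its image. Call $Y$ *admissible* if
$$\dim Z_e(Y)\le\dim Y+2e-2\quad\text{for all }e\ge1 .$$

**Lemma 7.** *Each $A$ and each $A_\alpha$ is admissible. Write $c_1*_\alpha a=\sum m_{a'}a'$ in the chosen basis. Then $A_\alpha-\sum m_{a'}A'=\partial B_\alpha$, where $B_\alpha$ is a rational combination of admissible pseudochains with admissible boundaries.*

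*Proof.* Two distinct points of a connected curve are joined by a chain as in (F2), of no greater Chern number. This proves that $A$ and $A_0$ are admissible.

Let $\alpha\ne0$. A point of $Z_e(A_\alpha)$ either lies in $A$ or is joined to $A$ by a chain inside a union of two nonconstant curves, of Chern numbers $c_1(\alpha)$ and at most $e$. That chain has $k\geq2$ or has Chern number less than $c_1(\alpha)+e$. Hence
$$\dim Z_e(A_\alpha)\le\dim A+2(c_1(\alpha)+e)-4=\dim A_\alpha+2e-2 .$$

Homologous pseudocycles cobound a pseudochain [Z, Theorem 1.1]. After clearing denominators and torsion, this gives a bordism $B'$ with the required boundary.

Choose a finite-dimensional family of diffeomorphisms $\phi_\xi$ of $X$, with $\phi_0=\mathrm{id}$, such that $\xi\mapsto\phi_\xi(x)$ is a submersion for every $x$. Replace $B'$ by $\phi_\xi(B')$ together with the cylinders $\phi_{\tau\xi}(\partial B')$, $0\le\tau\le1$. By Sard's theorem, for generic $\xi$ the parts with $\tau>0$, and the maps covering their limit sets, are transverse to the evaluation maps in (F2). The parts with $\tau=0$ were treated above. So all the pieces are admissible. ∎

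We take $B_\alpha=0$ when $A_\alpha$ is empty. Let $\mathcal Y$ be the countable list consisting of the $A$, the $A_\alpha$, the pieces of the $B_\alpha$, and their boundaries.

Now move the pair $(L,J_0)$ by a small generic Hamiltonian diffeomorphism supported away from $\Sigma$, and call the result $(L,J_1)$. This does not change $W$. From now on (F4) refers to $J_1$.

By Sard's theorem, the maps from $L$, $\mathcal N_\gamma$, $\mathcal N_\gamma^\Sigma$ and $\mathcal S\times_XL$ to $X$ are now transverse to every $Y\in\mathcal Y$. They are also transverse to the countably many maps that witness the dimension bounds for the limit sets of the $Y$, for the $Z_e(Y)$, and in (F1).

### 4.2 Discs

Choose a path $(J_\rho)_{\rho\in[0,1]}$ of compatible almost complex structures, equal to $J_0$ for $\rho\le\frac13$ and to $J_1$ for $\rho\geq\frac23$. Keep it so close to $J_0$ that (F3) holds for every $J_\rho$, and write $\mathcal S_\rho$ for the corresponding manifold. On the closed unit disc $\mathbb D$, consider maps
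$$u:(\mathbb D,\partial\mathbb D)\to(X,L),\qquad du\circ i=J_{|z|}(u)\circ du .\tag{4}$$
The graphs of solutions are ordinary pseudoholomorphic discs, so the usual compactness and gluing theorems apply.

Equation (4) is invariant under rotations of $\mathbb D$. Call a solution *primitive* if no nontrivial rotation fixes it. Every other nonconstant solution has the form $u'(z^m)$, where $m\geq2$ and $u'$ is primitive for the path $J_{\rho^{1/m}}$.

Let $\mathcal M_0=L$ be the space of constant solutions. For $\beta\ne0$, let $\mathcal M_\beta$ be the space of primitive solutions of class $\beta$. We do not divide by any group.

**Lemma 8.** *For a generic path, each $\mathcal M_\beta$ is regular, of dimension $n+2|\beta|$. The incidence conditions used below, at $0$, at a variable point $r\in(0,1)$, and at a boundary point, are jointly transverse. The same holds for primitive solutions for the paths $J_{\rho^{1/m}}$.*

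*Proof.* Constant discs are regular and miss $\Sigma$. Their other incidence conditions were made transverse in §4.1.

Let $u$ be primitive. Call an interior point $z\neq0$ *good* if $du(z)\ne0$ and $u(\zeta z)\ne u(z)$ for all $\zeta\in S^1\setminus\{1\}$. We claim that good points are dense.

The angular derivative of $u$ is a nonzero solution of the linearised equation. By the similarity principle [FHS, §2], its interior zeros are isolated. So it suffices to find a good point in each open set $U$ such that $du\neq0$ on $S^1\cdot U$.

By the implicit function theorem, the pairs $(z,\zeta)\in U\times(S^1\setminus\{1\})$ with $u(\zeta z)=u(z)$ lie on countably many local smooth graphs $\zeta=\zeta_i(z)$. Suppose $U$ has no good point. By Baire's theorem, $u\circ\varphi=u$ on some open disc, where $\varphi(z)=\zeta_i(z)z$ for some $i$.

Since $|\varphi(z)|=|z|$, the maps $du(z)$ and $du(\varphi(z))$ are complex-linear injections for the same complex structure. So $\varphi$ is holomorphic. Then $\zeta_i$ is holomorphic of modulus one, hence constant. By unique continuation, $u$ is invariant under a nontrivial rotation. This contradiction proves the claim.

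Now apply the usual argument [MS, §§3.2, 3.4]. Suppose $\eta$ annihilates the image of the universal linearised operator, restricted to sections vanishing at finitely many given points. Away from those points $\eta$ solves the adjoint equation. Variations of the path supported near $(|z|,u(z))$ show that $\eta(z)=0$ at the good points with $\frac13<|z|<\frac23$. Unique continuation gives $\eta=0$.

So the universal moduli space is regular, and evaluation at distinct points is a submersion on it. Variations that vanish at one prescribed radius $r$ already suffice, so the argument also covers incidence with $\mathcal S_r$. It applies equally for every $m$, with the annulus rescaled. The Sard–Smale theorem finishes the proof. ∎

For a disc $u$, lift the loop $t\mapsto u(e^{2\pi it})$ to $\tilde u:\mathbb R\to\mathbb R^n$. Define its **centre of mass**
$$\mathrm{cm}(u)=\int_0^1\tilde u(t)\,dt\ \in\ \mathbb R^n/\mathbb Z^n=L .$$
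It has three elementary properties.

**(C1)** If $u$ has class $\beta$, then $\mathrm{cm}\big(u(e^{2\pi it}\,\cdot\,)\big)=\mathrm{cm}(u)+t\,\partial\beta$.

**(C2)** If $u(z)=u'(z^m)$, then $\mathrm{cm}(u)=\mathrm{cm}(u')+\frac{m-1}2\,\partial[u']$.

**(C3)** Suppose $u_\nu$ Gromov converges, with principal component $u$ and with bubble trees of boundary classes $v_i$ at the points $e^{2\pi it_i}$. Then $\mathrm{cm}(u_\nu)\to\mathrm{cm}(u)-\sum t_iv_i$.

For (C3), note that suitable lifts converge boundedly, and almost everywhere on $[0,1]$, to $\tilde u+\sum v_i\mathbf 1_{t>t_i}$.

For $Y\in\mathcal Y$ and for each basis cycle $A$, define
$$\mathcal P_\beta(Y)=\{(y,u)\in Y\times\mathcal M_\beta:\ y\text{ maps to }u(0)\},$$
$$\mathcal K_\beta(A)=\{(r,u)\in(0,1)\times\mathcal P_\beta(A):\ u(r)\in\Sigma\}.$$
We map both spaces to $L$ by $\mathrm{cm}$. The first has dimension $\dim Y-n+2|\beta|$. The second has dimension $\dim\mathcal P_\beta(A)-1$.

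**Orientations.** We orient $\mathcal M_\beta$ as in [FOOO, Chapter 8]. The spin structure identifies the index of the linearised operator with $TL$ plus a complex virtual vector space. The complex summands add under gluing, at interior or boundary nodes. All our constraints have even codimension, so the displayed order of factors orients $\mathcal P$ and $\mathcal K$.

Let $b$ be a disc of degree one, with $b(1)$ a regular value of boundary evaluation. The nearby parametrised discs with the same value at $1$ are the $b\circ g^{-1}$ with $g\in\mathrm{Aut}(\mathbb D,1)$. They are parametrised by the position $z=g(0)$ of their centre. The sign $\epsilon(b)$ with which $b$ contributes to $n_\gamma$ is $+1$ exactly when this family has the complex orientation in $z$. This is the usual normalisation, which gives toric fibres the Hori–Vafa potential, as in [CO, T].

### 4.3 The ends of the moduli spaces

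**Lemma 9.** *The spaces $\mathcal P_\beta(Y)$ and $\mathcal K_\beta(A)$ extend to pseudochains in $L$ with the following boundary faces.*

1. *For $\mathcal P_\beta(Y)$: the face $\mathcal P_\beta(\partial Y)$.*
2. *For both spaces: a disc of degree one attached at $e^{2\pi it}$. This face is $(S^1\times M)\times_L\mathcal N_\gamma$, where $M$ is $\mathcal P_{\beta-\gamma}(Y\setminus\partial Y)$ or $\mathcal K_{\beta-\gamma}(A)$ respectively. It maps to $L$ by $\mathrm{cm}(u)-t\,\partial\gamma$.*
3. *For $\mathcal K_\beta(A)$, at $r=1$: the face $\mathcal P_{\beta-\gamma}(A)\times_L\mathcal N^\Sigma_\gamma$, with the disc attached at $1$.*
4. *For $\mathcal K_\beta(A)$, at $r=0$: the faces $\mathcal P_{\beta-\alpha}(A_\alpha)$.*

*The faces of types 1, 3 and 4 map to $L$ by the centre of mass of the principal component.*

*Proof.* Put $N=\dim\mathcal P_\beta(Y)$. By Gromov compactness [Fr, MS], every sequence has a subsequence converging to a solution $u$ of (4) with bubble trees attached. We record four numbers:

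- $e$ is the total degree of the trees not attached at $0$;
- $k\le e$ is the number of trees that contain a nonconstant disc;
- $\delta_0=1$ if there is a bubble at $0$ or the points $y_\nu\in Y$ diverge, and $\delta_0=0$ otherwise;
- $\delta_1=1$ if $u$ is neither constant nor primitive, and $\delta_1=0$ otherwise.

We claim that the limits of $\mathrm{cm}$ for sequences of this type lie in a set of dimension at most
$$N-\kappa,\qquad\text{where }\ \kappa=2e-k+2\delta_0+2\delta_1 .$$

Indeed, discarding the trees away from $0$ lowers the dimension of the space containing $u$ by $2e$. A tree of degree $e_0$ at $0$ lowers it by $2e_0$, but replaces $Y$ by $Z_{e_0}(Y)$. By admissibility the net loss is at least $2$. If there is no such tree and the $y_\nu$ diverge, then $Y$ is replaced by its limit set, again a loss of $2$. If $u=u'(z^m)$, then by (C2) we may replace $u$ by $u'$, which has smaller degree and so loses at least $2$ more. Finally, by (C3), the bubbles affect the limit of $\mathrm{cm}$ only through $k$ real parameters. This proves the claim.

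*The space $\mathcal P_\beta(Y)$.* Limits with $\kappa\geq2$ are allowed in the limit set. If $\kappa=0$, the sequence converges in $\mathcal P_\beta(Y)$. If $\kappa=1$, then $e=k=1$ and $\delta_0=\delta_1=0$. This gives face 2, unless $y\in\partial Y$, which costs one more dimension.

*The space $\mathcal K_\beta(A)$.* Take $Y=A$. Now sets of dimension at most $N-3$ are allowed in the limit set, so assume $\kappa\le2$. Let $r=\lim r_\nu$. There are four cases.

- *There is no bubble at $r$.* Then $u(r)\in\Sigma$, so $r<1$. If $r>0$, this condition costs one more dimension. What remains is $\kappa\le1$, which gives an interior point or face 2. If $r=0$, then $u(0)\in A_0$, which costs two dimensions. What remains is $\kappa=0$, which gives face 4 with $\alpha=0$.

- *There is a bubble at $r=0$.* Then $\delta_0=1$, so $e=\delta_1=0$. The tree is a three-pointed stable map as in (F1). If it belongs to $A_\alpha$, we get face 4. Otherwise (F1) bounds the dimension by $N-4$.

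- *There is a bubble at $r>0$, and its tree contains no nonconstant disc.* Then $\kappa\le2$ forces a single sphere of Chern number one and no other degeneration. So $u(r)$ lies in the image of $\mathcal S_r$. This condition has codimension two, and $r$ is one parameter, so the dimension is at most $N-3$.

- *There is a bubble at $r=1$, and its tree contains a nonconstant disc.* One of the $k$ positions is then fixed, which costs one dimension. What remains is $\kappa=1$, a single disc of degree one. It carries the marked point in its interior, because $\Sigma\cap L=\emptyset$. This is face 3.

It remains to see that the faces have collars. For face 1, and for face 4 with $\alpha=0$, this is transversality. Every other face consists of two regular curves joined at one node, and the matching and incidence conditions are transverse by Lemma 8.

The standard gluing theorem says that a Gromov neighbourhood of such a configuration is the product of a neighbourhood in its stratum with the space of small gluing parameters. See [MS, Chapter 10] for interior nodes, [BC, §4] for boundary nodes, and [FOOO, Chapter 7]. The parameter is real for a boundary node. For the interior node it is the position $r$ of the marked point, which we have restricted to be real and positive. In both cases we get a collar.

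The glued discs are primitive, because no nontrivial rotation preserves the limit. Indeed, the limit has either exactly one boundary bubble or a simple sphere at $0$. Finally, $\mathrm{cm}$ extends continuously by (C3). ∎

**Signs of the faces.** Consider a boundary bubble $b$ attached at a regular value of boundary evaluation. Gluing gives local coordinates $(z,u)$ on $\mathcal M_\beta$, where $z$ is the position of the centre of the bubble and $u\in\mathcal M_{\beta-\gamma}$. By our conventions, these coordinates have orientation sign $\epsilon(b)$.

- Face 2 is $|z|=1$. It is therefore oriented as $\epsilon(b)\,S^1\times M$.
- For face 3, parametrise $b$ so that $b(0)\in\Sigma$, and suppose this intersection is transverse, with sign $\iota$. The constraint is then modelled on $z=r$. Since $r=1$ is the upper end of the interval, the face is oriented as $\epsilon(b)\,\iota\,\mathcal P_{\beta-\gamma}(A)$.
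- Interior gluing preserves orientations, and $r=0$ is the lower end. So face 4 is oriented as $-\mathcal P_{\beta-\alpha}(A_\alpha)$.

### 4.4 Counting

There are countably many rational polytopes $\sigma$. There are also countably many spaces $M\to L$ in play: the moduli spaces, their faces, the other fibre products in Lemma 8, and the manifolds covering the limit sets. Fix a point $p\in L$ that is a regular value of all the sum maps $\sigma\times M\to L$. In particular, $p$ is not in the image when the source has dimension less than $n$.

Let $M$ be one of our pseudochains in $L$. If $\dim\sigma+\dim M=n$, the fibre of $\sigma\times M$ over $p$ is finite. Let $\#(\sigma M)$ be its signed count. It is invariant under subdivision of $\sigma$, so it is linear in $\sigma\in C$.

If $\dim\sigma+\dim M=n+1$, the map $\sigma\times M\to L$ is proper over a ball around $p$. Its boundary therefore has mapping degree zero over that ball:
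$$\#(\partial\sigma\cdot M)+(-1)^{\dim\sigma}\#(\sigma\cdot\partial M)=0 .\tag{5}$$

Write $M\equiv M'$ if $\#(\sigma M)=\#(\sigma M')$ for all $\sigma$.

**The boundary identities.** At each counted point of a face of type 2 or 3, the choice of $p$ ensures that the attaching point is a regular value of the pseudocycle in (F4), and lies outside its limit set. The signs $\epsilon(b)$ of the discs that can be attached there add up to $n_\gamma$. For each such disc, the signs $\iota$ add up to $\gamma\cdot\Sigma=1$. The loop $t\mapsto-t\,\partial\gamma$ is $-\ell_\gamma$. So Lemma 9 gives
$$\partial\mathcal P_\beta(Y)\equiv\mathcal P_\beta(\partial Y)-\sum_\gamma n_\gamma\ell_\gamma\mathcal P_{\beta-\gamma}(Y),\tag{6}$$
$$\partial\mathcal K_\beta(A)\equiv\sum_\gamma n_\gamma\mathcal P_{\beta-\gamma}(A)-\sum_\alpha\mathcal P_{\beta-\alpha}(A_\alpha)-\sum_\gamma n_\gamma\ell_\gamma\mathcal K_{\beta-\gamma}(A).\tag{7}$$

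**The rotation identities.** Consider the map
$$(t,r,u)\longmapsto\big(re^{-2\pi it},\ u(e^{2\pi it}\,\cdot\,)\big).$$
It is an orientation-preserving diffeomorphism from $S^1\times\mathcal K_\beta(A)$ onto
$$\{(z,u')\in(\mathbb D\setminus0)\times\mathcal P_\beta(A):\ u'(z)\in\Sigma\}.$$
By (C1), it identifies $t\,\partial\beta+\mathrm{cm}(u)$ with $\mathrm{cm}(u')$. By the choice of $p$, every counted disc $u'$ is transverse to $\Sigma$ and has $u'(0)\notin\Sigma$. Its intersection number with $\Sigma$ is $|\beta|$. Therefore
$$\ell_\beta\mathcal K_\beta(A)\equiv|\beta|\,\mathcal P_\beta(A).\tag{8}$$

Also by (C1), the space $\sigma\times S^1\times\mathcal P_\beta(Y)$ has the same image in $L$ as $\sigma\times\mathcal P_\beta(Y)$, which has smaller dimension. Hence
$$\ell_\beta\mathcal P_\beta(Y)\equiv0 .\tag{9}$$

**Conclusion.** For each basis class $a$ with dual cycle $A$, substitute
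$$P_\beta(a)\mapsto\mathcal P_\beta(A),\qquad K_\beta(a)\mapsto\mathcal K_\beta(A)+\sum_\alpha\mathcal P_{\beta-\alpha}(B_\alpha).$$

Relation (1) holds under $\equiv$ by (8) and (9), since $\ell_{\beta-\alpha}=\ell_\beta$. So counting defines a linear map $\#$ on $\mathcal F_n$.

Formula (2) is (6) with $Y=A$. Formula (3) is the sum of (7) and the formulas (6) for the spaces $\mathcal P_{\beta-\alpha}(B_\alpha)$; these replace each $A_\alpha$ by the basis representative of $c_1*_\alpha a$. By (5), the map $\#$ therefore vanishes on boundaries.

Finally, $\mathcal P_0(X)=L$ and $\mathrm{cm}$ is the identity on it, so $\#P_0(1)=1$. This proves Proposition 5, and with it Theorems 2 and 1. ∎

## References

- [Au] D. Auroux, *Mirror symmetry and T-duality in the complement of an anticanonical divisor*, J. Gökova Geom. Topol. 1 (2007).
- [BC] P. Biran, O. Cornea, *Quantum structures for Lagrangian submanifolds*, arXiv:0708.4221.
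- [CK] D. Cox, S. Katz, *Mirror Symmetry and Algebraic Geometry*, AMS, 1999.
- [CO] C.-H. Cho, Y.-G. Oh, *Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds*, Asian J. Math. 10 (2006).
- [DTVW] L. Diogo, D. Tonkonog, R. Vianna, W. Wu, *An open-string quantum Lefschetz formula: monotone case*, arXiv:2612.15246.
- [FHS] A. Floer, H. Hofer, D. Salamon, *Transversality in elliptic Morse theory for the symplectic action*, Duke Math. J. 80 (1995).
- [FOOO] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Lagrangian Intersection Floer Theory: Anomaly and Obstruction*, AMS/IP, 2009.
- [Fr] U. Frauenfelder, *Gromov convergence of pseudoholomorphic disks*, J. Fixed Point Theory Appl. 3 (2008).
- [Fu] K. Fukaya, *Application of Floer homology of Lagrangian submanifolds to symplectic topology*, in Morse Theoretic Methods in Nonlinear Analysis and in Symplectic Topology, Springer, 2006.
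- [Gi] A. Givental, *A mirror theorem for toric complete intersections*, in Topological Field Theory, Primitive Forms and Related Topics, Birkhäuser, 1998.
- [GPS] S. Ganatra, T. Perutz, N. Sheridan, *Mirror symmetry: from categories to curve counts*, arXiv:1510.03839.
- [GS] S. Ganatra, N. Sheridan, *The cyclic open–closed map and variations of Hodge structures*, arXiv:2511.04498.
- [H] K. Hugtenburg, *The cyclic open-closed map, u-connections and R-matrices*, arXiv:2205.13436.
- [J] S. Johnston, *Quantum periods, toric degenerations and intrinsic mirror symmetry*, arXiv:2501.01408.
- [La] L. Lazzarini, *Relative frames on J-holomorphic curves*, J. Fixed Point Theory Appl. 9 (2011).
- [Ma] T. Mandel, *Fano mirror periods from the Frobenius structure conjecture*, arXiv:1903.12014.
- [MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.
- [Sm] J. Smith, *Quantum cohomology and Fukaya summands from monotone Lagrangian tori*, J. Éc. polytech. Math. 12 (2025).
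- [T] D. Tonkonog, *String topology with gravitational descendants, and periods of Landau–Ginzburg potentials*, arXiv:1801.06921.
- [Z] A. Zinger, *Pseudocycles and integral homology*, Trans. Amer. Math. Soc. 360 (2008).
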